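\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Ed}{\mathcal{E}_d}
\newcommand{\Edb}{\overline{\mathcal{E}}_d}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\ud}{\underline{d}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\res}{\operatorname{res}}

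\title{Rigid cycles in moduli space with and without marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\geq4$ we show that the moduli space $\Mgb$ of unpointed stable curves contains infinitely many subvarieties of codimension $g-1$, with dense union, no multiple of which moves in an algebraic family. They are the loci of curves carrying an abelian differential whose periods form a lattice. For $g\geq 3$ and $n\geq g+1$ we also determine all divisors in $\Mgnb$ that arise from reducible fibres of Abel--Jacobi maps. These are rigid and extremal, exist for every primitive vector of weights, and include the divisors that Mullane obtained from strata of $k$-differentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Subvarieties that cannot be moved are the main source of extremal rays in cones of effective cycles. On the moduli space of curves, many are supported in the boundary, where gluing morphisms allow an induction \cite{CC2}. Those that meet the interior are harder to find.

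Chen and Coskun \cite{CC1} found infinitely many rigid and extremal divisors in genus one. For $g\geq 2$, Mullane obtained infinitely many rigid and extremal cycles of codimension $j\leq g$ in $\Mgnb$ for $n\geq g+j$, first from strata of meromorphic one forms \cite{M1,M2} and then from strata of $k$-differentials \cite{M3}. He later proved that the pseudo-effective cone of divisors is not polyhedral for $n\geq2$ \cite{M4}. See \cite{Choi} for recent work in higher codimension.

The constructions of \cite{M1,M2,M3} rest on curves obtained by fixing a Riemann surface and moving $g+1$ points subject to one relation in its Jacobian. This raises two questions. Which divisors can such curves detect? And what remains when there are no marked points to move? We answer the first for Abel--Jacobi maps in Theorem~\ref{thm:div}. Our main result, Theorem~\ref{thm:main}, addresses the second.

Let $\ud=(d_1,\dots,d_n)$ be non-zero integers with greatest common divisor one. We call such a vector \emph{primitive}, and write $d_S=\sum_{i\in S}d_i$. For $g\geq3$, the fibre of $\Mgnb\to\Mgb$ over a general curve $C$ is the Fulton--MacPherson compactification $C[n]$. It carries the Abel--Jacobi map
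\[
C[n]\longrightarrow C^n\longrightarrow \Pic^{d_1+\dots+d_n}(C),\qquad (p_1,\dots,p_n)\longmapsto \OO_C\Big(\sum d_ip_i\Big).
\]
Let $D\subset\Mgnb$ be a prime divisor that meets $\Mgn$ and dominates $\Mgb$. We call $D$ \emph{$\ud$-degenerate} if, for general $C$, this map sends a component of $D\cap C[n]$ and some other prime divisor of $C[n]$ onto the same divisor.

Call $S\subset\{1,\dots,n\}$ \emph{admissible} if exactly $g-1$ of the integers $d_S$ and $d_j$, $j\notin S$, are non-zero. For such $S$ put
\[
H_{\ud,S}=\overline{\Big\{[C,p_1,\dots,p_n]\in\Mgn\ \Big|\ \sum_{i=1}^n d_ip_i\sim d_Sq_0+\sum_{j\notin S}d_jq_j\ \text{ for some } q_0,q_j\in C\Big\}}.
\]
For $n=g+1$, let $\Lambda$ be the closure of the locus $h^0(p_1+\dots+p_g)\geq2$. This is the pullback of Logan's divisor \cite{Logan}; see also \cite{FV}. Let $H'_{a,b}$ be the closure of the locus in $\mathcal M_{g,g+1}\setminus\Lambda$ where
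\[
a(p_1+\dots+p_g)+bp_{g+1}+a(q_1+\dots+q_{g-2})-bq_0\sim aK_C\quad\text{for some } q_j\in C.
\]

\begin{restatable}{thm}{divisors}\label{thm:div}
Let $g\geq3$, $n\geq g+1$, and let $\ud$ be primitive. The $\ud$-degenerate divisors in $\Mgnb$ are exactly the following.
\begin{enumerate}
\item The divisors $H_{\ud,S}$ with $S$ admissible.
\item For $n=g+1$ and each ordering in which $\ud=(a^g,b)$ with $a+b\neq0$, the divisor $\Lambda$ and, if $a\neq b$, the divisor $H'_{a,b}$.
\end{enumerate}
Each of these is irreducible, rigid and extremal.
\end{restatable}

By Serre duality, the divisors of \cite{M1,M3} correspond to $\ud=(d_1,d_2,d_3,k^{g-2})$ and $S=\{1,2,3\}$ with $d_S=k$. Their irreducibility is a hypothesis in \cite{M3}. The components of the strata have since been studied by Apisa and Aygun \cite{AA}, but our proof does not use that work. The theorem shows that no special shape of $\ud$ is needed.

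\begin{restatable}{cor}{everyd}\label{cor:everyd}
For $g\geq 3$ and $n\geq g+1$, every primitive $\ud$ gives a rigid and extremal divisor $H_{\ud,S}$ in $\Mgnb$. If no two entries of $\ud$ sum to zero, this divisor determines $\ud$ up to sign among all such vectors.
\end{restatable}

The proof identifies the singular points of a fibre with configurations of zeros of a single abelian differential. A reducible fibre then forces a linear relation among tensor products of these zeros, and the relations can be listed.

We now remove the marked points. Call a subvariety \emph{locally rigid} if each of its multiples is an isolated point of the Chow variety. For divisors in $\Mgnb$ this is the usual rigidity. For curves it is the notion of rigidity studied on $\overline{\mathcal M}_{0,n}$ by Keel and McKernan \cite{KM} and by Castravet and Tevelev \cite{CT}. A deformation may split a multiple cycle into sheets and may meet the boundary in any way. In this respect the problem differs from the rigidity of Teichm\"uller curves inside $\Mg$, proved by McMullen \cite{McM}.

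For $d\geq2$, let $\Ed\subset\Mg$ be the locus of curves with a degree $d$ map to an elliptic curve that does not factor through a non-trivial isogeny. It has pure dimension $2g-2$. The union of the $\Ed$ consists of the curves carrying an abelian differential whose periods form a lattice.

\begin{restatable}{thm}{main}\label{thm:main}
Let $g\geq4$. Every effective cycle of dimension $2g-2$ supported on the loci $\Edb$, $d\geq2$, is an isolated point of the Chow variety of $\Mgb$.
\end{restatable}

\begin{restatable}{cor}{dense}\label{cor:dense}
For $g\geq4$, the space $\Mgb$ contains infinitely many locally rigid subvarieties of codimension $g-1$ that meet the interior. Their union is dense in the classical topology.
\end{restatable}

We know of no earlier Zariski dense family of locally rigid proper subvarieties of $\Mgb$. Some bound on $g$ is necessary, since no divisor meeting the interior of $\overline{\mathcal M}_2$ is rigid.

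A deformation of a multiple of $\Edb$ produces a section of a seminegative bundle on a finite cover of $\Edb$. The section may have poles of any order along the divisor $\Delta_0$ of irreducible nodal curves, and along divisors where two branches cross. We show that the top Chern class $\lambda_g$ of the Hodge bundle vanishes on all these divisors, and that it is positive enough elsewhere to rule out the section. Pointwise properties of the Chern form of $\lambda_g$ were exploited earlier by Keel and Sadun \cite{KS}, to bound the dimension of compact subvarieties of $\mathcal A_g$.

Two limits of these results should be stated. In higher codimension, local rigidity is weaker than the numerical rigidity of \cite{M2,M3}. We do not prove that the $\Edb$ are extremal, and we draw no conclusion about the polyhedrality of the effective cones of $\Mgb$. Also, Theorem~\ref{thm:div} classifies the degenerate divisors, not all extremal divisors of $\Mgnb$.

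\section{Preliminaries}

We work over $\CC$, with rational coefficients for cycle classes.

\subsection{Covering curves}
A divisor is \emph{rigid} if each positive multiple has only one section up to scale. It is \emph{extremal} if it spans an extremal ray of the pseudo-effective cone.

\begin{lem}[{\cite[Lemma 4.1]{CC1}}]\label{lem:cover}
Suppose that irreducible curves of class $B$ cover a dense subset of a prime divisor $D\subset\Mgnb$, and that $B\cdot D<0$. Then $D$ is rigid and extremal.
\end{lem}

\subsection{Zeros of a general differential}\label{sec:zeros}
Let $C$ be non-hyperelliptic of genus $g\geq3$. Let $\omega\in H^0(K_C)$ be general, with set of zeros $Z$, and put $U=H^0(K_C)/\CC\omega$. At each $z\in Z$ choose a coordinate $u$ with $\omega=u\,du$, and define $\ell_z\in U^\vee$ by $\ell_z(\alpha)=(\alpha/du)(z)$.

By the general position theorem \cite[III.1]{ACGH}, any $g-1$ of the $\ell_z$ form a basis of $U^\vee$. Hence any $2g-3$ of the bilinear forms $\ell_z^2$ are independent: evaluate on two differentials that each vanish at $g-2$ of the points. The residue theorem for $\alpha\beta/\omega$ gives
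\begin{equation}\label{eq:res}
\sum_{z\in Z}\ell_z^2=0,
\end{equation}
and this is therefore the only linear relation among the $\ell_z^2$.

As $\omega$ varies, the monodromy on $Z$ is the full symmetric group \cite[III.1]{ACGH}. In particular, $\Lambda$ restricts to an irreducible divisor on $C^{g+1}$.

\subsection{The Hodge bundle}\label{sec:hodge}
The Hodge bundle $\EE$ on $\Mgb$ is nef \cite{Fujita} and satisfies $c(\EE)c(\EE^\vee)=1$ \cite{Mumford}. Its top Chern class $\lambda_g$ vanishes on $\Delta_0$, because the residue at a non-separating node gives a trivial quotient.

Let $Y$ be a smooth projective variety with a family of stable curves that is generically of compact type, and assume that the preimage of $\Delta_0$ has normal crossings. Then $\EE$ is the Hodge subbundle of Deligne's canonical extension. An isogeny decomposition of the generic Jacobian therefore splits $\EE$ over all of $Y$. An elliptic factor contributes a nef line bundle $\LL$. We have $c_1(\LL)^2=0$, since $\LL^{12}$ is pulled back from the $j$-line.

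For a smooth curve $C$, we identify tangent vectors to $\Mg$ with linear forms on $H^0(2K_C)$. Orthogonal complements in $H^0(K_C)$ are taken for the Hodge inner product. For a space $T$ of tangent vectors and $\alpha\in H^0(K_C)$, set
\[
T_\alpha=\{v\in T\mid v(\alpha\beta)=0\text{ for all }\beta\in H^0(K_C)\}.
\]

\begin{lem}\label{lem:pos}
Let $Y\to\Mgb$ be generically finite onto an image that meets $\Mg$, with $Y$ smooth and projective of dimension $m>g$. Let $A$ be the pullback of an ample class and put $\gamma=\lambda_gA^{m-g-1}$.
\begin{enumerate}
\item The class $\gamma$ is non-negative on effective divisors and on nef divisors.
\item Let $\xi$ be a line bundle quotient of $\EE$. At a general point of $Y$, with tangent space $T$, write the kernel of $\EE\to\xi$ as $\alpha_0^\perp$. Suppose that for some $\alpha$ the space $T_\alpha$ has codimension $g$ in $T$ and is not contained in $T_{\alpha_0}$. Then $\gamma\cdot\xi>0$.
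\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be the tautological quotient on the projective bundle $p:\PP(\EE)\to Y$. It is nef, and Mumford's relation gives $p_*\zeta^{2g-1}=\lambda_g$. This proves (1) and shows that
\[
\gamma\cdot\xi=\zeta^{2g-1}\cdot p^*\xi\cdot p^*A^{m-g-1}.
\]
Over $\Mg$, give $\zeta$ and $\xi$ the quotients of the Hodge metric. By Griffiths' formula \cite{Griffiths}, the curvature of $\EE$ on a tangent vector $v$ and a differential $\alpha$ is the squared norm of $\beta\mapsto v(\alpha\beta)$. So both quotient metrics are semipositive. At the point of $\PP(\EE)$ with kernel $\alpha^\perp$, the null space of the curvature of $\zeta$ is the horizontal lift of $T_\alpha$. The curvature of $\xi$ is positive on every vector outside $T_{\alpha_0}$.

Represent $A$ by the pullback of a Fubini--Study form. By hypothesis, there is a point at which the form of $\zeta$ has rank $2g-1$, while on its null space the form of $\xi$ is non-zero and the form of $A$ is definite. The product of the curvature forms is therefore non-negative and not identically zero.

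The Hodge metric is locally bounded below near the boundary, as one sees by integrating away from the nodes. Hence the metrics on $\zeta$ and $\xi$ extend as singular semipositive metrics. For nef line bundles with such metrics, the intersection number is at least the integral of the product of the curvature forms over the open set where they are smooth \cite[\S1]{BEGZ}. This proves (2).
\end{proof}

\subsection{Elliptic subvarieties}\label{sec:NL}
The \emph{degree} of an elliptic subvariety $E$ of a principally polarised abelian variety is $\Theta\cdot E$. Let $\NN_d$ be the stack of principally polarised abelian varieties of dimension $g$ with an elliptic subvariety of degree $d$. It is uniformised by copies of $\mathfrak H_1\times\mathfrak H_{g-1}$ in the Siegel space $\mathfrak H_g$ \cite{DL}. Thus $\NN_d$ is smooth, and $\NN_d\to\mathcal A_g$ is representable, finite and unramified.

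On $\NN_d$ there is an orthogonal splitting $\EE=\LL\oplus\EE'$, with $\LL$ of rank one. The conormal bundle of $\NN_d\to\mathcal A_g$ is
\[
\ker\big(\operatorname{Sym}^2\EE\longrightarrow \LL^2\oplus\operatorname{Sym}^2\EE'\big)=\LL\otimes\EE'.
\]

For a smooth curve $C$ of genus at least two, an elliptic subvariety $E\subset J(C)$ has degree $d\geq2$ and is dual to a map $C\to E$ as in the definition of $\Ed$. Let $\omega$ be the pullback of a non-zero differential on $E$. The fibres of $\LL$ and $\EE'$ are $\CC\omega$ and $\omega^\perp$. So if $E$ deforms along a family of curves, every tangent vector to the family annihilates $\omega\cdot\omega^\perp$. By dimension, the annihilator of $\omega\cdot\omega^\perp$ is the tangent space to $\Ed$ at a general point.

A general point of any component of $\Ed$ is a cover simply branched over $2g-2$ general points. We will use the following remark twice.

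\begin{lem}\label{lem:hyp}
A cover of an elliptic curve whose branch locus consists of at least three general points is not hyperelliptic.
\end{lem}

\begin{proof}
A hyperelliptic involution negates $\omega$, so it covers an involution $x\mapsto c-x$ that preserves the branch locus. There are at least two orbits of branch points. Eliminating $c$ between two of them gives a linear relation among the branch points.
\end{proof}

\section{Fibres of Abel--Jacobi maps}

In this section $C$ is non-hyperelliptic of genus $g\geq3$, $n\geq g+1$, and $\ud$ is primitive. Write $f:C^n\to J$ for the Abel--Jacobi map. Let $V\subset J$ be a prime divisor and let $R$ be the fibre of $f$ over a general point $L\in V$.

\begin{lem}\label{lem:conn}
The fibres of $f$ are connected. The divisor $f^*V$ is reduced, and each of its components dominates $V$. If $n\geq g+2$, then $R$ is irreducible.
\end{lem}

\begin{proof}
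The map $f$ fails to be smooth at $(p_1,\dots,p_n)$ exactly when a non-zero differential vanishes at every $p_i$. The variety
\[
\Sigma=\{(p_1,\dots,p_n,[\omega])\mid \omega(p_i)=0\text{ for all } i\}
\]
is finite over $|K_C|$, so the critical locus has dimension at most $g-1\leq n-2$. Thus $f$ is smooth at the general point of every divisor, which gives the second assertion.

It follows that the finite part of the Stein factorisation of $f$ is \'etale in codimension one, and hence \'etale. It is an isomorphism, because $\ud$ is primitive and so $f$ is surjective on fundamental groups.

Finally, $R$ is a connected local complete intersection of dimension $n-g$ with finitely many singular points. For $n\geq g+2$ it is normal, and so irreducible.
\end{proof}

For the rest of the section $n=g+1$. With the notation of \S\ref{sec:zeros}, regard a map $\phi:\{1,\dots,n\}\to Z$ as a point of $C^n$. Its \emph{weight} is the function $w:Z\to\ZZ$ given by $w(z)=d_{\phi^{-1}(z)}$. Let $\Rel_w$ be the space of linear relations among the tensors
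\[
\ell_{\phi(1)}\otimes\dots\otimes\ell_{\phi(n)},\qquad\phi\text{ of weight }w.
\]

\begin{lem}\label{lem:nodes}
Suppose that $R$ is singular. Then there are a general differential $\omega$ and a weight $w$ such that the singular points of $R$ are exactly the maps $\phi$ of weight $w$. The function $w$ takes no value more than $g-1$ times. The curve $R$ is nodal and has at most $1+\dim\Rel_w$ components.
\end{lem}

\begin{proof}
A singular point of $R$ comes from a general point of a component of $\Sigma$ that dominates $V$. This component is generically finite over both $V$ and $|K_C|$. So the corresponding differential $\omega$ is general, and it spans the conormal line of $V$ at $L$. In particular, $\omega$ is the same for all singular points.

Let $\phi$ be a singular point, of weight $w$. Then $\omega\mapsto\sum w(z)z$ is a local inverse of the Gauss map of $V$. Under the deformation $\omega+\varepsilon\alpha$, the zero $z$ moves by $-\varepsilon\ell_z(\alpha)$. Up to sign, the derivative of this inverse is therefore the bilinear form
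\[
Q=\sum_{z\in Z}w(z)\,\ell_z^2
\]
on $U$. Hence $Q$ is non-degenerate and does not depend on $\phi$.

By the uniqueness of \eqref{eq:res}, the weights of two singular points differ by a constant. They have the same sum, so they are equal. Conversely, every $\phi$ of weight $w$ is a critical point over $L$. If $w$ took some value $g$ times, then by \eqref{eq:res} the form $Q$ would have rank at most $g-2$.

In particular $\phi$ takes at least $g-1$ values, so $df$ has corank one at $\phi$. The Hessian of $f$ in the conormal direction $\omega$ is the non-degenerate form $\sum d_iv_i^2$ on $\CC^n$. For this form, $\ker df$ is the orthogonal complement of the image of
\[
U\longrightarrow\CC^n,\qquad\alpha\longmapsto(\ell_{\phi(i)}(\alpha))_i.
\]
The form pulls back to $Q$ on $U$, so it is also non-degenerate on $\ker df$. Thus $\phi$ is a node.

For a connected nodal curve with $c$ components, evaluation of $H^0(\omega_R)$ at the nodes has cokernel of dimension $c-1$. By adjunction, $\omega_R$ is the restriction of $K_C\boxtimes\dots\boxtimes K_C$. Restricting sections from $C^n$ gives $c-1\leq\dim\Rel_w$.
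\end{proof}

Let $Z_w$ be the support of $w$. By Lemma~\ref{lem:nodes} it has $g-1$, $g$ or $g+1$ elements.

\begin{prop}\label{prop:large}
Suppose that $|Z_w|\geq g$ and that $R$ is reducible. Then, after reordering, $\ud=(a^g,b)$ with $a+b\neq0$, and $V=f(\Lambda)$.

Conversely, let $\ud$ and $V$ be of this form. If $a\neq b$, then $f^*V$ is the sum of $\Lambda$ and one other prime divisor, which is not a diagonal. If $a=b$, then $f^*V$ is the sum of the $g+1$ permutations of $\Lambda$.
\end{prop}

\begin{proof}
Choose a non-zero relation in $\Rel_w$ with minimal support, and let $\phi$ range over its support. Fix an index $i$. If $\phi(i)$ takes at most $g-1$ values, the corresponding $\ell_z$ are independent, and minimality forces $\phi(i)$ to be constant. So each index is either constant or takes at least $g$ values, and some index $i$ is not constant.

If $|Z_w|=g+1$, every $\phi$ is injective, so $w(\phi(i))=d_i$. Then $w$ takes the value $d_i$ at least $g$ times, which is impossible.

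Hence $|Z_w|=g$. Every $\phi$ maps onto $Z_w$ and has exactly one fibre with two elements, say with weights $a$ and $b$. Here $a+b\neq0$. If another $\phi$ gives $a'$ and $b'$, then
\[
\{a,b,a'+b'\}=\{a',b',a+b\}
\]
as multisets. Since $a+b\notin\{a,b\}$, this forces $\{a',b'\}=\{a,b\}$.

A non-constant index visits every point of $Z_w$, and $w$ is not constant on $Z_w$. So such an index lies in the double fibre for some $\phi$. We may therefore assume that $d_i=a$, and then $w$ takes only the values $a$ and $a+b$ on $Z_w$. An index of weight $a+b$ never lies in the double fibre. It would be constant, and its value would never be visited by $i$. So there is no such index, and $\ud=(a^g,b)$. Therefore
\begin{equation}\label{eq:logan}
\sum w(z)z=a\sum_{z\in Z_w}z+bz_0\sim aK_C-a\sum_{z\notin Z_w}z+bz_0
\end{equation}
for some $z_0\in Z_w$. It follows that $V$ is the divisor
\[
f(\Lambda)=\{aK_C-a(q_1+\dots+q_{g-2})+bq_0\}.
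\]

For the converse, take general points $q_0,\dots,q_{g-2}$. The differential vanishing at them gives a singular point of $R$ with weight as in \eqref{eq:logan} and $z_0=q_0$.

Suppose that $a\neq b$. The maps of weight $w$ send $g+1$ to $z_0$ and send $\{1,\dots,g\}$ bijectively to $Z_w$. For distinct $s,t\in Z_w$, let $\alpha_{st}\in U$ be non-zero and vanish at the other $g-2$ points of $Z_w$. It does not vanish at $s$ or $t$. Fix $\phi$ and $i\neq j\leq g$, and put $s=\phi(i)$ and $t=\phi(j)$. Evaluate a relation on $\alpha_{st}$ in the factors $i$ and $j$, on $\alpha_{s\phi(l)}$ in each other factor $l\leq g$, and on a general differential in the last factor. Exactly two terms survive, those of $\phi$ and $\phi\circ(i\,j)$. So one coefficient of the relation determines all the others, and $\dim\Rel_w\leq1$.

Thus $f^*V$ has at most two components. It has exactly two, because $f^*V$ has positive degree on the last factor of $C^n$ and $\Lambda$ has degree zero there. No two weights sum to zero, so every diagonal dominates $J$.

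If $a=b=\pm1$, then $L^{a}$ is the sum of the pencil $K_C-q_1-\dots-q_{g-2}$ and the base point $q_0$. So every point of $R$ lies on a permutation of $\Lambda$.
\end{proof}

\begin{prop}\label{prop:small}
If $|Z_w|=g-1$, then exactly one component of $f^*V$ is not a diagonal.
\end{prop}

\begin{proof}
There is at least one such component, because $f^*V$ is nef while every diagonal is negative on the small diagonal.

Suppose that a map $\phi$ of weight $w$ takes a value $y\notin Z_w$. Then it sends a pair $\{i,j\}$ with $d_i+d_j=0$ to $y$, and restricts to a bijection $\psi$ from the remaining indices to $Z_w$. Let $N$ be the number of pairs $(\{i,j\},\psi)$ that occur. Each gives a component of $R$ inside a diagonal, obtained by moving the point $p_i=p_j$ along $C$. Each also gives a relation $\rho_{ij\psi}\in\Rel_w$, by applying \eqref{eq:res} in the factors $i$ and $j$.

If $N>0$ and $\ud=\pm(1^g,-1)$ up to order, then $V=\pm W_{g-1}(C)$. In this case $f^*V$ is visibly the union of $\Lambda$ and diagonals. In all other cases we show that the $\rho_{ij\psi}$ span $\Rel_w$. Then $R$ has at most $N+1$ components, and the proposition follows.

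Take a relation and fix $(\{i,j\},\psi)$. For $y\notin Z_w$, let $x_y$ be the coefficient of the map that extends $\psi$ by $i,j\mapsto y$. Put
\[
Q_1=\sum_{y\notin Z_w}x_y\ell_y^2,\qquad Q_0=\sum_{y\notin Z_w}\ell_y^2=-\sum_{s\in Z_w}\ell_s^2.
\]
Let $(\alpha_s)$ be the basis of $U$ dual to $(\ell_s)_{s\in Z_w}$. By the exclusion just made, $w|_{Z_w}$ is neither identically $d_i$ nor identically $d_j$. So we can split $Z_w$ into non-empty sets $Z'$ and $Z''$, with $w\neq d_i$ on $Z'$ and $w\neq d_j$ on $Z''$.

For $s\in Z'$ and $t\in Z''$, let $\chi$ extend $\psi$ by $i\mapsto s$ and $j\mapsto t$. Evaluate the relation on $\bigotimes_l\alpha_{\chi(l)}$. A map $\phi$ contributes only if it agrees with $\chi$ at every index that $\phi$ sends into $Z_w$. Since $\chi$ does not have weight $w$, such a $\phi$ sends a pair of indices outside $Z_w$, one from $\chi^{-1}(s)$ and one from $\chi^{-1}(t)$. As $d_i\neq w(s)$ and $d_j\neq w(t)$, this pair is $\{i,j\}$. Hence $Q_1(\alpha_s,\alpha_t)=0$.

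It follows that $Q_0^{-1}Q_1$ preserves the subspaces $U'=\langle\alpha_s\rangle_{s\in Z'}$ and $U''=\langle\alpha_t\rangle_{t\in Z''}$. This operator is diagonal in the basis dual to $(\ell_y)_{y\notin Z_w}$, with eigenvalues $x_y$. Each eigenspace is the sum of its intersections with $U'$ and $U''$. For an eigenspace of dimension $e>0$, general position gives
\[
e=\max(0,e-|Z''|)+\max(0,e-|Z'|),
\]
so $e=g-1$. Thus all the $x_y$ are equal.

After subtracting multiples of the $\rho_{ij\psi}$, the relation involves only maps into $Z_w$. Their tensors are independent, so the relation is zero.
\end{proof}

\section{Rigidity and extremality of divisors}

\divisors*

\begin{proof}
Let $C$ be general. The boundary divisor $\Delta_S$ of $C[n]$, on which the points indexed by $S$ coincide, has image
\[
V_S=\Big\{d_Sq_0+\sum_{j\notin S}d_jq_j\Big\}\subset J.
\]
The dimension of $V_S$ is the smaller of $g$ and the number of non-zero coefficients. So $V_S$ is a divisor exactly when $S$ is admissible.

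Let $S$ be admissible. We claim that exactly one component of $f^*V_S$ is not a diagonal. For $n\geq g+2$ every diagonal dominates $J$, and the claim follows from Lemma~\ref{lem:conn}. For $n=g+1$, the differential vanishing at the $g-1$ points with non-zero coefficient gives a singular point of the fibre with $|Z_w|=g-1$. So Proposition~\ref{prop:small} applies. Hence $H_{\ud,S}$ is irreducible, and it is degenerate because it shares its image with $\Delta_S$.

Any other degenerate divisor gives two components of some $f^*V$, neither of them a diagonal. Lemma~\ref{lem:conn} then gives $n=g+1$, and Proposition~\ref{prop:small} gives $|Z_w|\geq g$. By Proposition~\ref{prop:large}, the divisors that arise are precisely those in (2), and they are irreducible.

Now let $D$ be in the list and put $P=D\cap C[n]$. On $C[n]$, the pullback of $V=f(P)$ is
\[
P+\sum m_iP_i,\qquad m_i>0,
\]
and some $P_i$ dominates $V$. The fibre over a general point of $V$ is connected. So some component $R_0\subset P$ of this fibre meets some $P_i$, and $R_0$ is contained in none of them. Let $B$ be a general complete intersection curve in $R_0$. The pullback of $V$ has degree zero on $B$, so
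\[
B\cdot D=B\cdot P=-\sum m_i\,B\cdot P_i<0.
\]
As $C$, the point of $V$ and $B$ vary, these curves cover a dense subset of $D$. Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\everyd*

\begin{proof}
We have $3\leq n-g+2<n$. If $d_S=0$ for all $S$ of size $n-g+2$, then all the $d_i$ are equal and hence zero. So an admissible $S$ exists.

Suppose that no two entries sum to zero. Then $H_{\ud,S}$ induces the whole divisor $f^*V_S$ on $C^n$. For very general $C$, this is numerically a multiple of $f^*\Theta$. The degree of $f^*\Theta$ is $gd_i^2$ on the curve where only $p_i$ moves, and $g(d_i+d_j)^2$ on the curve where $p_i=p_j$ moves. The ratios of these numbers determine $\ud$ up to sign.
\end{proof}

\section{Rigidity of higher codimension cycles}

Throughout this section $g\geq4$. We first find where branches of the loci $\Edb$ can cross in codimension one. We then show that there are no normal vector fields, even if poles are allowed along the crossings and along $\Delta_0$. The theorem follows by taking the leading term of a deformation.

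\begin{lem}\label{lem:two}
A family of smooth curves whose Jacobians contain two distinct elliptic subvarieties has at most $2g-4$ moduli.
\end{lem}

\begin{proof}
Such a curve $C$ maps to a product $E\times E'$, and the image generates this surface. Fixing $E$ and $E'$ costs at most two moduli. Let $h\geq2$ be the geometric genus of the image.

A family of integral curves of geometric genus $h$ on a smooth surface has dimension at most $h^0(N/\text{torsion})$, where $N$ is the normal sheaf of the normalisation of a general member \cite[XXI.9]{ACG}. On an abelian surface, $N/\text{torsion}$ is a subsheaf of the canonical bundle. Up to translation, the image therefore has at most $h-2$ moduli.

If $h=g$, the total is at most $g\leq2g-4$. Otherwise $C$ covers the normalised image with degree at least two, and so with at most $2g+2-4h$ branch points. The total is then at most $2g+2-3h\leq2g-4$.
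\end{proof}

Let $C$ be of compact type. Call an elliptic subvariety $E\subset J(C)$ \emph{smoothable} if $(C,E)$ is a limit of pairs $(C_s,E_s)$ with $C_s$ smooth. A smoothable subvariety has degree at least two.

\begin{prop}\label{prop:cross}
Let $W\subset\Mgb$ be irreducible of dimension $2g-3$. Suppose that its very general member $C$ is of compact type and that $J(C)$ contains distinct smoothable elliptic subvarieties $E$ and $E'$. Then $\lambda_g\cdot[W]=0$.
\end{prop}

\begin{proof}
Suppose that $J(C)$ contains two distinct isogenous elliptic subvarieties. By \S\ref{sec:hodge}, on an alteration of $W$ the Hodge bundle then has a summand $\LL\oplus\LL$ with $c_1(\LL)^2=0$, and we are done. We assume that there are no two such subvarieties and derive a contradiction.

By Lemma~\ref{lem:two}, the curve $C$ is singular. Write $(C,E)$ as a limit of simply branched covers, and take the limiting admissible cover \cite{HM}. The space of admissible covers is finite over $\overline{\mathcal M}_{1,2g-2}$, so it has dimension $2g-2$. Since $C$ has $2g-3$ moduli, the limit is a general point of a boundary divisor. The $j$-invariant of the target remains finite. So the target is $E\cup\PP^1$, with $b$ general branch points on $E$ and $2g-2-b$ on $\PP^1$.

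Each component over $E$ gives a subvariety of $J(C)$ isogenous to $E$. By our assumption there is just one such component $C_0$, and $E\subset J(C_0)$. As $E$ has degree at least two, $C_0$ has genus at least two.

The dual graph is a tree, so each component over $\PP^1$ meets $C_0$ once. The rational ones disappear in the stable model, and at least one is not rational. A non-rational component with $b_v$ simple branch points has at most $b_v-2$ moduli as a pointed curve. The part over $E$ has at most $b+1$ moduli. Summing over the non-rational components gives
\[
2g-3\leq b+1+\sum_v(b_v-2),\qquad\text{while}\qquad b+\sum_vb_v\leq2g-2.
\]
So there is a single non-rational component $C_1$ over $\PP^1$, and both inequalities are equalities.

Thus $C=C_0\cup_qC_1$. The map $C_1\to\PP^1$ is totally ramified at $q$, of some degree $m\geq2$, and all other components over $\PP^1$ have degree one. The pointed curve $(C_0,q)$ has exactly $b+1$ moduli. The differential $\omega$ on $C_0$ that comes from $E$ has divisor
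\begin{equation}\label{eq:omega}
(\omega)=(m-1)q+r_1+\dots+r_b,
\end{equation}
where the $r_i$ are the simple ramification points.

The same description applies to $E'$. So $E'\subset J(C_i)$ for $i=0$ or $1$, where $C_i$ has genus $h\geq2$. Let $\omega'$ be the corresponding differential on $C_i$.

Let $r\neq q$ be a simple ramification point on $C_i$ of the \emph{first} admissible cover. Moving its branch point is a deformation inside $W$. Its tangent vector is the Schiffer variation at $r$, that is, evaluation of quadratic differentials at $r$. By \S\ref{sec:NL}, it annihilates $\omega'\cdot\omega'^\perp$. So $r$ is a zero of $\omega'$ or a base point of $\omega'^\perp$. The base points of a hyperplane in $H^0(K_{C_i})$ have the same canonical image, so there are at most two. Hence $\omega'$ vanishes at all but at most two of the points $r$.

If $i=1$, there are $2h+m-1\geq2h+1$ such points, while $\omega'$ has only $2h-2$ zeros. This is impossible.

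So $i=0$. The integer $b$ is determined by the number of moduli of $(C_0,q)$. Hence $b$, and with it $m$, is the same for $E'$ as for $E$, and $\omega'$ also vanishes to order $m-1$ at $q$. By \eqref{eq:omega}, the non-constant function $\omega'/\omega$ has at most two poles, both simple and among the $r_i$. Therefore $b\geq2$ and $C_0$ is hyperelliptic. But $C_0\to E$ is branched over $b+1\geq3$ general points, which contradicts Lemma~\ref{lem:hyp}.
\end{proof}

\begin{prop}\label{prop:koecher}
Let $Y$ be a projective variety with a family of stable curves, finite over a component of $\Edb$. Let $Y^\circ$ be a dense open subset over which the curves are of compact type and the period map lifts to $\NN_d$. Suppose that $\lambda_g$ vanishes numerically on the image in $\Mgb$ of every divisor in $Y\setminus Y^\circ$. Then every homomorphism $\LL\otimes\EE'\to\OO_{Y^\circ}$ is zero.
\end{prop}

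\begin{proof}
A non-zero homomorphism gives a map $\EE\to\EE'\to\LL^{-1}$ on $Y^\circ$. On a suitable resolution $\widetilde Y$ of $Y$, the splitting of $\EE$ extends and this map defines a line bundle quotient $\EE\to\xi$. The induced rational section of $(\xi\otimes\LL)^{-1}$ is regular over $Y^\circ$. Hence
\[
c_1(\xi)+c_1(\LL)+[F]=[P],
\]
where $F$ and $P$ are effective and $P$ lies over $Y\setminus Y^\circ$.

Let $\gamma=\lambda_gA^{g-3}$, as in Lemma~\ref{lem:pos}. The hypothesis and the projection formula give $\gamma\cdot P=0$. By Lemma~\ref{lem:pos}(1), we get $\gamma\cdot\xi\leq0$. We reach a contradiction by verifying the hypothesis of Lemma~\ref{lem:pos}(2).

At a general point, $\omega$ has simple zeros, and $C$ is not hyperelliptic by Lemma~\ref{lem:hyp}. The tangent space $T$ is the annihilator of $\omega\cdot\omega^\perp$. The kernel $\alpha_0^\perp$ of $\EE\to\xi$ contains $\omega$, so $\alpha_0\notin\CC\omega$.

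Let $\alpha$ be general. Then $\alpha\notin\omega^\perp$, so $T_\alpha$ is the annihilator of $\alpha H^0(K_C)+\omega H^0(K_C)$. Since $\alpha$ and $\omega$ have no common zero, this space has dimension $2g-1$. Thus $T_\alpha$ has dimension $g-2$, and its codimension in $T$ is $g$.

Define a linear form on quadratic differentials by
\[
v(\eta)=\sum_{\omega(z)=0}\res_z\frac{\eta\,\alpha_0}{\alpha\,\omega}.
\]
It vanishes on $\omega H^0(K_C)$, and it vanishes on $\alpha H^0(K_C)$ by the residue theorem. So $v\in T_\alpha$. With $\ell_z$ defined as in \S\ref{sec:zeros},
\[
v(\alpha_0^2)=\sum_{\omega(z)=0}\frac{\ell_z(\alpha_0)^3}{\ell_z(\alpha)}.
\]
The denominators are pairwise non-proportional linear forms in $\alpha$, because $C$ is not hyperelliptic. The numerators are not all zero, because $\alpha_0\notin\CC\omega$. So the sum is non-zero for general $\alpha$, and $v\notin T_{\alpha_0}$.
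\end{proof}

\main*

\begin{proof}
Let $\mathcal Z$ be such a cycle. Let $\NN$ be the disjoint union of the $\NN_d$ over the finitely many $d$ that occur in $\mathcal Z$.

Suppose that $\mathcal Z$ is not isolated. Then there are a smooth pointed curve $(B,0)$ and an irreducible subvariety $X'\subset\Mgb\times B$ that dominates $B$, with fibres of dimension $2g-2$, such that the fibre over $0$ lies in the support of $\mathcal Z$ and the image of $X'$ in $\Mgb$ does not. This image has dimension $2g-1$.

Let $X$ be a normal finite cover of $X'$ that carries a family of stable curves. After a ramified base change and normalisation, we may assume that the special fibre $X_0$ is reduced. Let $t$ be a local parameter at $0$, and let $X^{ct}$ be the locus of curves of compact type. The map
\[
\NN_X=\NN\times_{\mathcal A_g}X^{ct}\longrightarrow X^{ct}
\]
is finite and unramified. It is not dominant, since the loci $\Edb$ have dimension $2g-2$.

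By Lemma~\ref{lem:two}, each generic point of $X_0$ has a unique lift to $\NN_X$. Let $\widetilde X_0$ be the reduced closure of these lifts. Its points correspond to smoothable elliptic subvarieties. The map $\widetilde X_0\to X_0\cap X^{ct}$ is finite, unramified and surjective. Let $W$ be the closed, nowhere dense set over which it is not injective, and put
\[
X^\circ=X^{ct}\setminus W,\qquad X_0^\circ=X_0\cap X^\circ.
\]
Over $X_0^\circ$ the map is a bijective closed immersion of reduced schemes, and so an isomorphism. We obtain a section $\sigma:X_0^\circ\to\NN_X$.

Since $\NN_X\to X^{ct}$ is unramified, $\sigma$ has at most one extension to each thickening $\{t^\nu=0\}\subset X^\circ$. If it extended to all of them, then $\NN_X\to X^{ct}$ would be \'etale along $\sigma$, and hence dominant. So there is a largest $\nu\geq1$ for which $\sigma$ extends.

\'Etale locally, $\NN\to\mathcal A_g$ is a closed embedding. The ideal $I$ of the branch selected by $\sigma$ satisfies $I\OO_X\subset t^\nu\OO_X$. The resulting maps $I/I^2\to t^\nu\OO_X/t^{\nu+1}\OO_X$ glue to a homomorphism
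\[
\sigma^*(\LL\otimes\EE')\longrightarrow\OO_{X_0^\circ}.
\]
It is non-zero by the maximality of $\nu$. So it is non-zero on $Y^\circ=Y\cap X^\circ$ for some component $Y$ of $X_0$.

A divisor in $Y\setminus Y^\circ$ either maps into $\Delta_0$ or has its general point in $W$. In both cases $\lambda_g$ vanishes on its image, by \S\ref{sec:hodge} and Proposition~\ref{prop:cross} respectively. This contradicts Proposition~\ref{prop:koecher}.
\end{proof}

\dense*

\begin{proof}
By Theorem~\ref{thm:main}, every component of every $\Edb$ is locally rigid. The density of their union is known \cite{CP}. Indeed, periods are local coordinates on the principal stratum of abelian differentials, so the differentials with periods in $\QQ+i\QQ$ are dense, and each of them defines a map to an elliptic curve.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[AA]{AA} P. Apisa and J. Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177.

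\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Vol. II}, Springer, 2011.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Rigid curves on $\overline M_{0,n}$ and arithmetic breaks}, Contemp. Math. 564 (2012).

\bibitem[CC1]{CC1} D. Chen and I. Coskun, \emph{Extremal effective divisors on $\overline{\mathcal M}_{1,n}$}, Math. Ann. 359 (2014).

\bibitem[CC2]{CC2} D. Chen and I. Coskun, \emph{Extremal higher codimension cycles on moduli spaces of curves}, Proc. Lond. Math. Soc. 111 (2015).

\bibitem[Ch]{Choi} D. Choi, \emph{Extremal effective cycles and nef line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2606.25576.

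\bibitem[CP]{CP} E. Colombo and G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. 288 (1990).

\bibitem[DL]{DL} O. Debarre and Y. Laszlo, \emph{Le lieu de Noether--Lefschetz pour les vari\'et\'es ab\'eliennes}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. 88 (2013).

\bibitem[Fu]{Fujita} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).

\bibitem[Gr]{Griffiths} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[KM]{KM} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, in Handbook of Moduli, Vol. II, 2013.

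\bibitem[KS]{KS} S. Keel and L. Sadun, \emph{Oort's conjecture for $A_g\otimes\CC$}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Lo]{Logan} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. 125 (2003).

\bibitem[Mc]{McM} C. McMullen, \emph{Rigidity of Teichm\"uller curves}, Math. Res. Lett. 16 (2009).

\bibitem[M1]{M1} S. Mullane, \emph{On the effective cone of $\Mgnb$}, Adv. Math. 320 (2017).

\bibitem[M2]{M2} S. Mullane, \emph{On the effective cone of higher codimension cycles in $\Mgnb$}, Math. Z. 295 (2020).

\bibitem[M3]{M3} S. Mullane, \emph{$k$-differentials on curves and rigid cycles in moduli space}, arXiv:1905.03241.

\bibitem[M4]{M4} S. Mullane, \emph{Non-polyhedral effective cones from the moduli space of curves}, arXiv:2001.08204.

\bibitem[Mu]{Mumford} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry, Vol. II, Birkh\"auser, 1983.

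\end{thebibliography}
\end{document}
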